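\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\xf}{x_{\mathrm F}}
\begin{document}

\title{Limits on the universal onset of pion spin asymmetry ---
unitarity, positivity and constituent quarks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single-spin asymmetry $A_N$ in inclusive pion production was reported
to set in at one center of mass energy for all angles and beam energies.
We prove that an exact threshold is independent of the angle for any hadron
structure, and we give conditions under which constituent quarks cannot make
it independent of the beam energy unless $A_N\equiv0$. We also derive a sharp
sum rule which bounds $A_N$ by the azimuthal correlations of unpolarized
collisions. If these have a finite range in rapidity, the pion energy above
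which a given asymmetry is sustained grows like $\sqrt s$.
\end{abstract}
\pacs{13.88.+e, 13.85.Ni, 11.55.-m}
\maketitle

Spin asymmetries are interference effects, and they test features of hadron
structure which drop out of averaged cross sections. The large single-spin
asymmetry (SSA) in inclusive pion production is the best known example.
Most of what is said about its dependence on kinematics rests on fits or
models, so it is important to know what follows from general principles.

The PROZA-M experiment found that the $\pi^0$ asymmetry in
$\pi^-p_\uparrow$ collisions appears at the same center of mass (cms) pion
energy in the central and target fragmentation regions \cite{proza}.
The $\pi^+$ data of E704 and E925 \cite{e704} give nearly the same energy at
two very different beam momenta. Mochalov and Vasiliev \cite{mv} fitted the
fixed target data with
\be
A_N=c\,(E-E_0)\,\theta(E-E_0)
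\label{fit}
\ee
and obtained $E_0=1.5$--$2.0$~GeV for most reactions between 13 and 200~GeV.
Mochalov, Troshin and Vasiliev \cite{mtv} interpreted $E_0$ as the energy
needed to break up a constituent quark.

A different scaling variable was proposed in \cite{abramov}. Later RHIC
data show a forward asymmetry which depends little on $s$ at fixed $\xf$,
and no asymmetry at midrapidity \cite{rhic}. These findings are empirical.
The strongest model-independent limits known to us are Soffer's
inequalities and their extensions \cite{soffer,artru}, for example
$2|A_N|\le1+A_{NN}$ at zero rapidity in $pp$ collisions. They contain no
energy dependence and say nothing about an onset.

We take up in turn the dependence on the angle, the dependence on the beam
energy, and the constituent quark interpretation. Let the polarized
spin-1/2 hadron move along $z$ with transverse polarization $\bm S$. A pion
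has cms momentum $\bm p$, rapidity $y$, azimuth $\phi$ and energy
$E=m_T\cosh y$. Rotation invariance and parity give
\be
d\sigma=d\sigma_0\,(1+A_N\,\bm S\cdot\bm\nu),\qquad
\bm\nu=\hat{\bm z}\times\bm p_T/p_T .
\label{def}
\ee
We write $\Delta\sigma=A_N\,E\,d\sigma_0/d^3p$ and neglect electromagnetism.

Consider first the angle, at fixed $s$. Write the $S$-matrix as $1+2iT$.
Let $|J,\lambda\rangle$ be the initial state with angular momentum $J$,
helicities $\lambda=(\lambda_1,\lambda_2)$ and $J_z=\lambda_1-\lambda_2$,
and let $t^J_\lambda$ be the diagonal elastic partial wave. In a local theory
with a mass gap, the absorptive part of the elastic amplitude is analytic in
$\cos\theta$ inside the large Lehmann ellipse, up to kinematic spin factors
\cite{lehmann}. Together with unitarity this gives
\be
\|T|J,\lambda\rangle\|^2={\rm Im}\,t^J_\lambda\le Ce^{-2\eta J},
\label{leh}
\ee
where $C$ and $\eta>0$ depend on $s$. This is our only dynamical input here.

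The scattered state is
$\Psi_\lambda=\sum_J\sqrt{2J+1}\,T|J,\lambda\rangle$. On states of spin $J$,
a rotation $U(R)$ with complex Euler angles $\theta_k$, and also its inverse,
has norm at most $\exp(J\sum_k|{\rm Im}\,\theta_k|)$. By (\ref{leh}) the
series for $U^{-1}\Psi_\lambda$ converges uniformly for
$\sum_k|{\rm Im}\,\theta_k|\le\eta/2$. This vector is therefore an analytic
function of the angles.

Describe a detector by a bounded function $g(\bm p)$, and put
$N_g=\sum_ig(\bm p_i)$, summed over the final pions of one kind. The operator
$N_g$ is bounded, since there are at most $\sqrt s/m_\pi$ pions. The
spin-dependent counting rate of the rotated detector $g(R^{-1}\bm p)$ is
proportional to
\be
D(R)=\sum_{\lambda\lambda'}\Sigma_{\lambda\lambda'}
\langle U^{-1}\Psi_{\lambda'}|N_g|U^{-1}\Psi_\lambda\rangle ,
\ee
where $\Sigma$ is the difference of the initial density matrices for spin up
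and spin down. Hence $D(R)$ is real-analytic.

Suppose that $\Delta\sigma=0$ for energies in an interval $I$ and directions
in an open cone. Take any $g$ supported at $E\in I$ in a smaller closed cone.
Then $D(R)$ vanishes near $R=1$, and so for all $R$. Rotated copies of the
smaller cone cover all directions. We conclude that
{\em if $A_N$ vanishes in an energy interval over some range of angles, it
vanishes in that interval at all angles.}

The cms energy is thus the only variable in which an exact threshold can
occur. The regions $\xf<x_0$ and $p_T<p_0$, with $x_0,p_0>0$, contain pions
of every energy, so a threshold of either kind would give $A_N\equiv0$. If the
threshold in (\ref{fit}) is exact, the two PROZA-M values of $E_0$ have to
coincide, whether or not hadrons have a substructure.

Consider next the beam energy. From here on we do not need an exact zero.
Let $\langle\dots\rangle$ be the average over unpolarized inelastic events,
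or over any class of them which is symmetric under rotations about $z$ and
reflections in planes containing $z$. Cross sections are linear in the spin
density matrix and are not negative. Polarization therefore multiplies the
weight of each event by
\be
1+\bm S\cdot\bm b,\qquad |\bm b|\le1,
\ee
where the transverse vector $\bm b$ depends on the event. The point is that
all particles of the event share this one vector.

Let $q$ stand for the species, $y$ and $p_T$ of a particle, and let $dn(q)$
be the mean multiplicity. For a bounded real weight $f(q)$ form the flow
vector $\bm Q_f=\sum_if(q_i)\,\bm\nu_i$ of the event. Averaging (\ref{def})
over $\phi$ gives
\[
\langle(\bm S\cdot\bm b)\,\bm Q_f\rangle=\tfrac12\,\bm S\int dn\,fA_N .
\]
Take $\bm S$ along $x$ and along $y$, and add the corresponding components:
\be
\int dn\,fA_N=\langle\bm b\cdot\bm Q_f\rangle .
\label{id}
\ee
It follows that for every $f$
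\be
\Big|\int dn\,fA_N\Big|\le\langle|\bm Q_f|\rangle .
\label{zon}
\ee
The right-hand side is measured with unpolarized beams.

The conditions (\ref{zon}) are also sufficient. Let a function $A(q)$ obey
them. Then $\bm Q_f\mapsto\int dn\,fA$ is a well-defined linear functional of
norm at most one on a subspace of the integrable vector functions of the
event. By the Hahn--Banach theorem it equals $\langle\bm b\cdot\bm Q_f\rangle$
for some $\bm b$ with $|\bm b|\le1$. Average $\bm b$, as an axial vector, over
the rotations and reflections. This preserves both properties, because
$\bm Q_f$ transforms in the same way and the unpolarized ensemble is
invariant. The weight $1+\bm S\cdot\bm b$ is now non-negative and has the
required symmetries, and by (\ref{id}) its asymmetry is $A$. So
{\em (\ref{zon}) is the complete set of restrictions which positivity and
these symmetries place on $A_N$, given the unpolarized events.}

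For a simpler form, define the first harmonic $V$ of the unpolarized pair
distribution by
\[
\Big\langle\sum_{i\ne j}F(q_i,q_j)\cos(\phi_i-\phi_j)\Big\rangle
=\iint dn\,dn'\,VF
\]
for arbitrary $F$. Then
\be
\langle\bm Q_f^2\rangle=\int dn\,f^2+\iint dn\,dn'\,Vff' .
\label{q2}
\ee
In any chosen region of $q$, let $\kappa$ be the supremum of the ratio of
the second term to the first. Put $f=A_N$ in this region. The Cauchy--Schwarz
inequality applied to (\ref{id}) gives
\[
\Big(\int dn\,A_N^2\Big)^2\le\langle\bm b^2\rangle(1+\kappa)\int dn\,A_N^2 ,
\]
and we obtain the sum rule
\be
\int dn\,A_N^2\le(1+\kappa)\,\langle\bm b^2\rangle\le1+\kappa .
\label{sum}
\ee
Equality holds, for example, when every event has $N$ pions at a common
azimuth and $\bm b=\bm\nu$. Then $A_N=1$ and $\kappa=N-1$.

Taking instead $f=1$ in a window which contains $n$ pions on average, we find
for the means over the window
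\be
\bar A_N^{\,2}\le\frac1n+\bar V .
\label{win}
\ee
This limit on $|\bar A_N|$ is below Soffer's value $1/2$ (for small $A_{NN}$)
once $1/n+\bar V<1/4$, and it tends to zero when $1/n$ and $\bar V$ do.

The power of $n$ cannot be improved. For independent Poisson emission the
largest mean asymmetry is $\langle|\bm Q_1|\rangle/n$, attained at
$\bm b=\bm Q_1/|\bm Q_1|$. Using
$\langle J_0(t|\bm Q_1|)\rangle=e^{-n[1-J_0(t)]}$ and
$r=\int_0^\infty dt\,[1-J_0(tr)]/t^2$, we get
\be
\bar A_N^{\max}=\int_0^\infty\!dt\,\frac{1-e^{-n[1-J_0(t)]}}{n\,t^2}
\simeq\sqrt{\frac{\pi}{4n}} .
\label{poi}
\ee
The last form holds at large $n$, where $\bm Q_1$ becomes Gaussian.

We now apply this to the onset. Fix the species and a narrow bin of $p_T$.
Let $\rho(y)=dn/dy$, and let $A_N(y)$ and $V(y,y')$ be averaged over the bin.
Consider rapidities from zero to $y_1=\ln(x_1\sqrt s/m_T)$, that is, up to a
fixed $\xf\simeq x_1<1$. On this range define the unpolarized quantity
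\be
\ell=\sup_y\Big[\frac1{\rho(y)}+\int dy'\,|V(y,y')|\Big].
\ee
Put $f=A_N/\rho$ in (\ref{q2}). Since $V$ is symmetric and
$2|A_NA_N'|\le A_N^2+A_N'^2$, we have
$\langle\bm Q_f^2\rangle\le\ell\int dy\,A_N^2$. The left-hand side of
(\ref{zon}) equals $\int dy\,A_N^2$. Therefore
\be
\int dy\,A_N^2(y)\le\ell .
\label{rap}
\ee
If $|A_N|\ge a$ for $y_0<y<y_1$, then $y_1-y_0\le\ell/a^2$. The corresponding
onset energy $E_0(a)=m_T\cosh y_0\ge\frac12m_Te^{y_0}$ obeys
\be
E_0(a)\ge\tfrac12\,x_1\sqrt s\;e^{-\ell/a^2}.
\label{onset}
\ee
By (\ref{poi}) with constant $\rho$, the exponent is optimal at small $a$
up to the factor $\pi/4$.

This is our main conclusion. {\em If $\ell$ stays bounded, the energy above
which a given asymmetry is sustained grows like $\sqrt s$. A universal onset
of this kind requires $\ell$ to grow at least like $\frac12a^2\ln s$.}
Bounded $\ell$ is the usual short-range order in rapidity. It allows for
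resonances and clusters. It also allows for the recoil term in $V$, which is
of the order of the inverse total multiplicity \cite{flow}.

A long-range term can come from directed flow $v(q)$, for which
$V=v(q)v(q')+V_0$, as seen in $p$Pb collisions \cite{atlas}. In that case let
$A_\perp$ be the part of $A_N$ orthogonal to $v$ in the measure $dn$. The
choice $f=A_\perp$ removes the flow from (\ref{q2}) and gives
$\int dn\,A_\perp^2\le1+\kappa_0$, with $\kappa_0$ computed from $V_0$. For
bounded $\kappa_0$, an asymmetry which survives at large multiplicity must
have the shape of the unpolarized flow.

The forward $\pi^+$ and $\pi^-$ asymmetries have opposite signs, and for
such a pattern the constant can be made explicit. Sum over all charged
hadrons, with charges $e_i=\pm1$, and define
$A_c\,dn=A_N^+dn^+-A_N^-dn^-$. The balance function $B$ \cite{bal} is given by
\[
\Big\langle\sum_{i\ne j}e_ie_jF(\bm p_i,\bm p_j)\Big\rangle
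=-\int dn(\bm p)\int d^3p'\,BF .
\]
Take $f=eA_c$. The same estimate as before bounds the pair term in (\ref{q2})
by $\int dn\,A_c^2\int d^3p'\,|B|$, so that
\be
\int dn\,A_c^2\le1+\sup_{\bm p}\int d^3p'\,|B(\bm p,\bm p')| .
\label{ch}
\ee
In $\pi^-p$ and $\bar pp$ collisions the total charge is zero. Then
$\sum_{j\ne i}e_ie_j=-1$ in every event, and $\int d^3p'\,B=1$. If unlike-sign
pairs are everywhere at least as frequent as like-sign pairs, $B\ge0$ and
{\em the right-hand side of (\ref{ch}) equals 2 at every energy}, whatever
the range of the correlations. A region with $B<0$, such as the
Bose--Einstein peak, adds twice its weight.

We should stress that these bounds are numerically weak when few pions are
produced, and they do not contradict the fixed target data. Nor do they
exclude (\ref{fit}) if the slope $c$ falls like $1/\sqrt s$, as the fits
\cite{mv} suggest. It remains to ask whether constituent quarks can produce
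such a threshold.

In the picture of \cite{mtv}, based on the model \cite{spcon}, only events
in which a constituent quark breaks up depend on the spin. Let them form an
incoherent fraction $w$ of all events. For a given final state, positivity of
this part bounds $|\bm b|$ by the conditional probability of breakup. Hence
$\langle\bm b^2\rangle\le w$, and (\ref{sum}) gives a measurable lower limit:
\be
w\ge\frac1{1+\kappa}\int dn\,A_N^2 .
\ee

To study the threshold itself, go to the rest frame of the unpolarized
hadron, of mass $M_2$, and fix the pion momentum there. Let the polarized
hadron have mass $M_1$ and light-cone momentum $P$. We adopt the collinear
impulse approximation, with one distribution of the usual form for all flavors:
\be
\Delta\sigma(P)=\int_0^1d\xi\,\xi^\alpha(1-\xi)^\beta\,G(\xi P),
\quad\beta>-1 .
\label{imp}
\ee
Here $G(k)$ is the spin-dependent cross section for a constituent of
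light-cone momentum $k$, including flavor and spin weights. It may change
sign. We require only that $\gamma(k)=k^\alpha G(k)$ be integrable on finite
intervals. Equivalently,
\be
F_\beta(P)\equiv P^{\alpha+\beta+1}\Delta\sigma(P)
=\int_0^Pdk\,(P-k)^\beta\gamma(k).
\label{abel}
\ee

Suppose that $\gamma$ and $F_\beta$ both vanish on an interval $(P_1,P_2)$.
The function
\[
\Phi(z)=\int_0^{P_1}dk\,(1-zk)^\beta\gamma(k)
\]
is analytic for $|z|<1/P_1$. For $P_1<P<P_2$ we have
$\Phi(1/P)=P^{-\beta}F_\beta(P)=0$. So $\Phi\equiv0$, and its Taylor
coefficients give
\be
\binom{\beta}{j}\int_0^{P_1}dk\,k^j\gamma(k)=0,\qquad j=0,1,\dots
\label{mom}
\ee
If $\beta$ is not an integer, all moments vanish, and $\gamma=0$ below $P_1$
by the Weierstrass theorem. If $\beta$ is an integer, the same holds provided
$\gamma$ changes sign at most $\beta$ times. Indeed, a polynomial of degree at
most $\beta$ with the same signs as $\gamma$ would otherwise contradict
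(\ref{mom}). In either case $\Delta\sigma(P)=0$ for all $P<P_2$.

A universal threshold supplies such an interval. In our frame the cms has
rapidity
\[
Y(P)=\frac12\ln\frac{M_2+P}{M_2+M_1^2/P},
\]
which increases with $P$, and $E=m_T\cosh(y_{\rm lab}-Y)$. Every forward pion
thus becomes central at some higher momentum $P_*$. If $m_T<E_0$, universality
requires $\Delta\sigma=0$ around $P_*$. For example, a pion with $\xf=0.6$ and
$p_T=0.7$~GeV/$c$ in $pp$ collisions at 22~GeV has $E\approx2.1$~GeV. The same
laboratory momentum at 200~GeV corresponds to $E\approx0.9$~GeV. The asymmetry
has to switch off as the beam energy is raised.

The threshold can belong to the constituent in two senses.

(i) The constituent cross section $G$ vanishes when the pion energy, in the
cms of the constituent and the unpolarized hadron, is below some
$\varepsilon_0$. Replacing $M_1$ by the smaller constituent mass shifts $Y$ by
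at most $\delta=M_1^2/(2M_2P)$, which is below $0.02$ for the data in
question. Assume $\varepsilon_0>m_\pi\cosh\delta$. For small enough $p_T$,
$G$ then vanishes around $P_*$ as well, and (\ref{mom}) applies.

(ii) Nothing is assumed about $G$, but $E_0$ is insensitive to the wave
function: it is the same for two exponents $\beta'>\beta$ with a non-integer
difference. Euler's beta integral and (\ref{abel}) give
\[
F_{\beta'}(P)={\rm const}\int_0^Pdk\,(P-k)^{\beta'-\beta-1}F_\beta(k).
\]
This is (\ref{abel}) with $F_\beta$ in place of $\gamma$ and a non-integer
exponent. Both functions vanish around $P_*$, so $F_\beta=0$ below $P_*$.

In both cases $\Delta\sigma$ vanishes for all forward pions of small $p_T$.
Such pions occur at every $E$, and our first result extends the zero to all
angles. We conclude that {\em in the approximation (\ref{imp}), an exact
threshold $E_0>m_\pi$ common to all beam energies forces $A_N\equiv0$ if it
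belongs to the constituent in either sense.} The only exception arises in
case (i), for integer $\beta$ and a $G$ with more than $\beta$ sign changes.

If $G$ has one sign and $\beta\ge0$, there is also a quantitative statement.
The kernel $(1-k/P)^\beta\theta(P-k)$ does not decrease with $P$. Hence, at
fixed laboratory pion momentum,
\be
|\Delta\sigma(P')|\ge(P/P')^{\alpha+1}|\Delta\sigma(P)|,\qquad P'>P .
\ee
A forward asymmetry at one energy then guarantees a calculable minimum for
the central asymmetry at a higher one.

A constituent which interacts with a field depending on $s$ itself, like the
mean field of \cite{spcon}, is not covered by (\ref{imp}). The angular result
and the bounds (\ref{zon})--(\ref{ch}) still apply to it. An approximate onset
near 1.7~GeV over a limited range of beam energies remains possible, and we
have not derived this value.

Thus the independence of an exact threshold from the angle follows from
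unitarity and locality, while its independence from the beam energy does not
follow from constituent quarks in the impulse approximation. Under
short-range order a sustained asymmetry is confined to $\xf$ above a fixed
value, in line with the behavior seen at RHIC.

\section*{Acknowledgements}
The use of unitarity and the Lehmann ellipse to obtain angular analyticity of
inclusive cross sections is due to Logunov and coworkers \cite{logunov}. The
step from (\ref{id}) to (\ref{sum}) is the Cram\'er--Rao argument familiar
from optimal observables \cite{opt}. Flow vectors are taken from heavy ion
physics \cite{flow}, and (\ref{poi}) uses Kluyver's treatment of the planar
random walk \cite{kluyver}. The vanishing argument for (\ref{abel}) is an
instance of the known antilocality of fractional integrals \cite{riesz}.
To our knowledge the bounds on $A_N$ and the results on its threshold are new.

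\end{document}
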